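\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hol}{\mathfrak{hol}_0}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
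\newtheorem{example}{Example}

\begin{document}

\title[Infinitesimal rigidity implies local rigidity]{Infinitesimal rigidity implies local rigidity\\ for maps of real-analytic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an infinitesimally rigid germ of a holomorphic map between real-analytic hypersurfaces is locally rigid. No condition is imposed on the dimensions, the hypersurfaces or the map. The same holds for generic submanifolds of any codimension if the source is minimal at a generic point. Without this assumption the statement fails for a source of codimension two.
\end{abstract}
\maketitle

\section{Introduction}

Let $M\subset\C^N$ and $M'\subset\C^{N'}$ be germs at $0$ of generic real-analytic submanifolds. Let $\cH$ be the set of germs of holomorphic maps $H\colon(\C^N,0)\to(\C^{N'},0)$ with $H(M)\subset M'$, with the topology it inherits from the space of convergent power series. The isotropy group $G=\Aut_0(M)\times\Aut_0(M')$ acts on $\cH$ by $H\mapsto\sigma'\circ H\circ\sigma^{-1}$. One calls $H$ \emph{locally rigid} if its orbit is open, that is, if $H$ defines an isolated point of $\cH/G$.

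This property has a linear counterpart. An \emph{infinitesimal deformation} of $H$ is a holomorphic vector field along $H$ which vanishes at $0$ and whose real part is tangent to $M'$ over the points of $M$. These fields form a real vector space $\hol(H)$. For the identity of $M$ one obtains the Lie algebra $\hol(M)$. The map $H$ is \emph{infinitesimally rigid} if
\begin{equation}\label{e:rigid}
\hol(H)=dH\cdot\hol(M)+\hol(M')\circ H .
\end{equation}

The rigidity of maps into spheres has been studied by Webster \cite{We}, Faran \cite{Fa}, Huang \cite{Hu} and many others, and infinitesimal deformations appear in the work of Cho and Han \cite{CH}. The two notions above were related by Della Sala, Lamel and Reiter \cite{DLR1}. They consider transversal $2$-nondegenerate embeddings of a strictly pseudoconvex $M\subset\C^2$ into a hypersurface $M'\subset\C^3$. They prove that such an $H$ is isolated if $\hol(H)=0$, and that it is locally rigid if $M'$ is Levi-nondegenerate and $\hol(H)=\hol(M')\circ H$. They also give a locally rigid map which is not infinitesimally rigid.

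The same authors passed to higher dimensions in \cite{DLR2}. The most general result we know of is their theorem \cite[Theorem 1]{DLR3}: condition \eqref{e:rigid} implies local rigidity if $G$ is a Lie group and $H$ belongs to a class of maps admitting a jet parametrization. The latter holds when $M$ is minimal and $H$ is finitely nondegenerate. (That paper also treats global maps and deformations of higher order, which we do not consider.) In all these results the maps near $H$ are first identified with an analytic set in a finite dimensional jet space. No such identification exists in general, and we show that the conclusion does not depend on it.

\begin{theorem}\label{t:hyp}
Let $M\subset\C^N$ and $M'\subset\C^{N'}$ be arbitrary germs of real-analytic hypersurfaces. Then every infinitesimally rigid $H\in\cH$ is locally rigid. If $\hol(H)=0$, then $H$ is an isolated point of $\cH$.
\end{theorem}

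We call $M$ \emph{generically minimal} if it has minimal points arbitrarily close to $0$. It need not be minimal at $0$. A hypersurface is generically minimal unless it is Levi-flat.

\begin{theorem}\label{t:main}
Let $M\subset\C^N$ and $M'\subset\C^{N'}$ be germs of generic real-analytic submanifolds of any codimension, with $M$ generically minimal. Then every infinitesimally rigid $H\in\cH$ is locally rigid. If $\hol(H)=0$, then $H$ is an isolated point of $\cH$.
\end{theorem}

In both theorems $H$ need not be an immersion, transversal, or nondegenerate in any sense, and $G$ and $\hol(H)$ may be infinite dimensional. The one remaining assumption cannot be dropped, already in the first codimension not covered by Theorem~\ref{t:hyp}.

\begin{theorem}\label{t:counter}
Let $M=\{(z,x,y)\in\C^3:\ {\rm Im}\,x=0,\ {\rm Im}\,y=|z|^2\,{\rm Re}\,x\}$. There are a germ of a generic real-analytic submanifold $M'\subset\C^5$ and a linear embedding of $M$ into $M'$ which is infinitesimally rigid but not locally rigid.
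\end{theorem}

The proof of Theorem~\ref{t:main} also gives the following. It is due to Juhlin and Lamel when $M$ is minimal at $0$ \cite{JL1}, and for $1$-nonminimal hypersurfaces in $\C^2$ \cite{JL2}.

\begin{corollary}\label{c:lie}
If $M$ is generically minimal and holomorphically nondegenerate, then $\Aut_0(M)$, with its natural topology, is a finite dimensional Lie group with Lie algebra $\hol(M)$.
\end{corollary}

We replace jet parametrization by an a priori estimate for the linearized equation. The estimate is proved at generic points of the complexification of $M$ and carried across the remaining points by the maximum principle. It involves a loss of domain, which is absorbed in the nonlinear problem by the three circles inequality. The infinite dimensional part of $G$ is handled by Mather's homotopy method \cite{Ma}. The analogy with Mather's theory was pointed out in \cite{DLR3}.

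Section~\ref{s:notation} fixes the notation. Section~\ref{s:action} shows that certain deformations of $H$ stay in its orbit. Section~\ref{s:criterion} proves Theorem~\ref{t:main} and Corollary~\ref{c:lie}, using two results on the linearized equation which are established in section~\ref{s:linear}. Section~\ref{s:flat} treats Levi-flat sources and completes the proof of Theorem~\ref{t:hyp}. Section~\ref{s:examples} contains an application and the proof of Theorem~\ref{t:counter}.

\section{Notation and preliminaries}\label{s:notation}

\subsection{Spaces of maps}
We write $\cO=\C\{Z\}$ and $\cO'=\C\{Z'\}$, with maximal ideals $\fm$ and $\fm'$. Fix weights $\nu_1,\dots,\nu_N>0$ which are linearly independent over $\mathbb Q$. Their choice matters only in section~\ref{s:flat}. For $r>0$ put
\[
\Delta_r=\{Z:|Z_j|<r^{\nu_j}\},\qquad \Big\|\sum f_\alpha Z^\alpha\Big\|_r=\sum|f_\alpha|\,r^{\nu\cdot\alpha},
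\]
and let $\cB_r$ be the Banach algebra of series of finite norm. The norm of a vector is the sum of the norms of its components. The norm $\|f\|_r$ dominates $\sup_{\Delta_r}|f|$, and it is dominated by a multiple of $\sup_{\Delta_{r'}}|f|$ if $r'>r$. The Cauchy--Schwarz inequality gives the three circles inequality
\begin{equation}\label{e:three}
\|f\|_{2r}^2\le\|f\|_r\,\|f\|_{4r}.
\end{equation}

As in \cite{DLR1}, $\cO^{N'}$ carries the inductive limit topology. This makes it a (DFS) space and does not depend on the weights. We write $H_m\to H$ for uniform convergence on some fixed neighborhood of $0$.

\begin{remark}\label{r:open}
A subset of $\cO^{N'}$ is closed if and only if it meets each $\cB_r^{N'}$ in a closed set \cite[Theorem 6$'$]{Ko}. The set $\cH$ is closed, being defined by real polynomial equations in the Taylor coefficients. Hence $\mathcal U\subset\cH$ is open if and only if every sequence in $\cH$ with $H_m\to H\in\mathcal U$ eventually lies in $\mathcal U$.

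The action of $G$ transports each of the three spaces in \eqref{e:rigid}, so \eqref{e:rigid} is a property of the orbit. To prove local rigidity it is therefore enough to show the following: if $H$ is infinitesimally rigid and $H_m\to H$ in $\cH$, then $H_m\in G\cdot H$ for large $m$.
\end{remark}

We use Krull's intersection theorem, Nakayama's lemma and the Weierstrass preparation theorem in the following forms.
\begin{itemize}
\item[(K)] If the Taylor coefficients in $t$ of $f\in\C\{Z,t\}^p$ lie in a submodule of $\cO^p$, then $f$ is a combination of elements of that submodule with coefficients in $\C\{Z,t\}$.
\item[(N)] If $E$ is a finite $\cO$-module and $\dim_\C E/\fm^{b+1}E\le b$, then $\fm^bE=0$.
\item[(W)] Let $\cO'$ act on a finite $\cO$-module $E$ through a holomorphic germ $(\C^N,0)\to(\C^{N'},0)$. If $\dim_\C E/\fm'E<\infty$, then $E$ is finite over $\cO'$.
\end{itemize}

\subsection{Division}
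We call an $\R$-linear map between spaces of tuples of convergent series (or of constants) \emph{bounded} if it has finite operator norm with respect to $\|\cdot\|_r$ for every small $r$. A bounded map $B$ is \emph{split} if there is a bounded map $B^\dagger$ with $BB^\dagger B=B$. Then $BB^\dagger$ is a bounded projection onto $\im B$.

Give the monomial $Z^\alpha e_i$ of $\cO^p$ the weight $\nu\cdot\alpha+\mu_i$, where the $\mu_i$ are chosen so that different monomials have different weights. The next lemma is a form of the Grauert--Hironaka division theorem (see \cite{Ga,HM}). We recall the short proof.

\begin{lemma}\label{l:div}
\begin{itemize}
\item[(a)] Let $g_1,\dots,g_k\in\cO^p$ be nonzero, and let $m_j$ be the term of least weight of $g_j$. There are bounded maps $q_j$ and $R$ with $f=\sum q_j(f)g_j+R(f)$ for all $f\in\cO^p$, such that no monomial of $R(f)$ is a multiple of an $m_j$.
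\item[(b)] Every matrix over $\cO$ is split.
\item[(c)] Let $B$ be split with values in $\cO^p$, and let $v_1,\dots,v_e$ be $\R$-linearly independent modulo $\im B$. Then $(s,c)\mapsto Bs+\sum c_lv_l$, $c\in\R^e$, is split.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use on $\cB_r^p$ the equivalent $\ell^1$-norm in which a monomial of weight $\mu$ has norm $r^\mu$. For small $r$ the norm of $g_j-m_j$ is at most half that of $m_j$. Assigning each monomial to the first $m_j$ which divides it, if there is one, we write $f=\sum q_j^0(f)m_j+R^0(f)$. The operator $Sf=\sum q^0_j(f)(g_j-m_j)$ has norm at most $1/2$. Take $q_j=q_j^0(1+S)^{-1}$ and $R=R^0(1+S)^{-1}$.

(b) By Dickson's lemma there are finitely many $g_j=Bb_j$ such that the term of least weight of any nonzero element of $\im B$ is a multiple of some $m_j$. If $f\in\im B$, then $R(f)\in\im B$, which forces $R(f)=0$. Take $B^\dagger f=\sum q_j(f)b_j$.

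(c) The vectors $(1-BB^\dagger)v_l$ are linearly independent. Hence there are real linear functions $c_l(f)$ of finitely many Taylor coefficients of $(1-BB^\dagger)f$ with $c_l(v_j)=\delta_{lj}$. Take $f\mapsto\big(B^\dagger(f-\sum c_l(f)v_l),\,c(f)\big)$.
\end{proof}

\subsection{Complexification and chains}
We use normal coordinates $Z=(z,w)\in\C^n\times\C^d$ for $M$, see \cite{BER}. With $\zeta=(\chi,\tau)$, the complexification $\cM\subset\C^N_Z\times\C^N_\zeta$ is given by $\tau=\overline Q(\chi,z,w)$, where $\overline Q(0,z,w)=w$. For a function $f$ on $\cM$ we put $f^*(Z,\zeta)=\overline{f(\bar\zeta,\bar Z)}$. We let $\cM_r$ be the connected component of $0$ in $\cM\cap(\Delta_r\times\Delta_r)$. It contains $(z,w,0,w)$ for every $(z,w)\in\Delta_r$, so it projects onto $\Delta_r$.

Let $L_j=\partial/\partial\chi_j$ in the coordinates $(Z,\chi)$ on $\cM$, and $\overline L_j=\partial/\partial z_j$ in the coordinates $(z,\zeta)$. For real-analytic $M$, minimality is equivalent to finite type. So if $M$ is generically minimal, there are $N+n$ iterated brackets of these fields whose determinant $\delta$ does not vanish identically on $\cM$.

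Two points of $\cM$ are \emph{adjacent} if they have the same $Z$ or the same $\zeta$. A \emph{chain} of length $k$ is a sequence $p_0,\dots,p_k$ in which consecutive points are adjacent. This is the Segre set construction of \cite{BER}, in the form used by Merker \cite{Me}. We put $\ell=2(N+n)$ and recall the following version of Chow's theorem.

\begin{lemma}\label{l:chow}
Let $\delta(p)\neq0$ and let $U\subset\cM$ be a neighborhood of $p$. The end points of the chains of length $\ell$ in $U$ which start at $p$ fill a neighborhood of $p$.
\end{lemma}

\begin{proof}
The flows of $L_j$ and $\overline L_j$ move points to adjacent points. We choose $X_1,\dots,X_{N+n}$ among these fields so that each map $F_k(t)=e^{t_kX_k}\cdots e^{t_1X_1}p$ has generic rank $k$. This is possible by induction: since $\delta\ne0$ near $p$, the fields cannot all be tangent to a submanifold of dimension $k<N+n$ there. Choose a small $t^0$ at which $F_{N+n}$ has full rank. Then $t\mapsto e^{-t^0_1X_1}\cdots e^{-t^0_{N+n}X_{N+n}}F_{N+n}(t)$ maps a neighborhood of $t^0$ onto a neighborhood of $p$.
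\end{proof}

\subsection{Infinitesimal deformations}
Let $\rho'$ be a real, vector valued defining function of $M'$. For $H\in\cH$ consider the matrix $a=\rho'_{Z'}(H(Z),\overline H(\zeta))$ on $\cM$. The linearization of the mapping equation at $H$ is
\[
\cL V=aV+(aV)^*,\qquad V\in\cO^{N'},
\]
and $\hol(H)=\{V:V(0)=0,\ \cL V=0\}$. Its largest complex subspace
\[
\fd(H)=\hol(H)\cap i\,\hol(H)=\{V:V(0)=0,\ aV=0\}
\]
is an $\cO$-module. It vanishes exactly when $H$ is holomorphically nondegenerate (cf.\ \cite{Re}). We write $\fd(M)=\fd(\id_M)$. Since the bracket is complex bilinear, $\fd(M)$ is an ideal of $\hol(M)$.

\section{The action of the isotropy group}\label{s:action}

Fix $H\in\cH$. Choose finitely many generators $X_i$ of $\fd(M)$ over $\cO$, and generators $Y_1,\dots,Y_q$ of $\fd(M')$ over $\cO'$. Put $x_i=dH\cdot X_i$ and $y_j=Y_j\circ H$, and define
\begin{equation}\label{e:T}
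T_0=dH\cdot\fd(M)+\fd(M')\circ H,\qquad T=\sum\cO x_i+\sum\cO y_j .
\end{equation}
Then $T_0\subset T\subset\fd(H)$.

For small complex vectors $s$ and $t$, let $\phi(Z,s)$ and $\psi(Z',t)$ be the time one flows of $\sum s_iX_i$ and of $Y_t=\sum t_jY_j$. They fix $0$ and preserve $M$ and $M'$ respectively. We may therefore replace $s$ and $t$ by holomorphic functions of $Z$ which are small at $0$. This gives an automorphism $\phi_s(Z)=\phi(Z,s(Z))$ of $M$ and a map $\psi(H,t)\in\cH$. As $t$ need not factor through $H$, it is not clear that $\psi(H,t)$ is equivalent to $H$. We prove this by the method of \cite{Ma}.

\begin{prop}\label{p:mather}
Suppose that $H$ is infinitesimally rigid and $\dim T/T_0<\infty$. Then there is an integer $k$ such that $\psi(H,t)\in G\cdot H$ for all $t\in\cO^q$ with sufficiently small $k$-jet at $0$.
\end{prop}

\begin{proof}
By \eqref{e:rigid} there are $(\xi_l,\eta_l)\in\hol(M)\times\hol(M')$, $1\le l\le e$, such that the fields $v_l=dH\cdot\xi_l+\eta_l\circ H$ span a real complement of $T_0$ in $T$. Put $b=q+e$ and $k=(b+1)(e+1)$. For $\lambda\in[0,1]$ let
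\[
H_\lambda=\psi(H,\lambda t),\qquad J_\lambda=\psi_{Z'}(H,\lambda t).
\]
We show that the orbit of $H_\lambda$ is locally constant in $\lambda$.

\emph{Step 1: the tangent space of the orbit.} For $Y\in\hol(M')$ we have the Lie series
\[
\psi_{Z'}^{-1}\,(Y\circ\psi)=\sum_{m\ge0}\frac{(\ad Y_t)^mY}{m!},\qquad \psi_{Z'}^{-1}\,\psi_{t_i}=\sum_{m\ge0}\frac{(\ad Y_t)^mY_i}{(m+1)!}.
\]
Since $\fd(M')$ is an ideal, (K) allows us to write these as $Y+\sum_jg_j(Z',t)Y_j$, with $g_j(Z',0)=0$, and as $\sum_jg_{ij}(Z',t)Y_j$. For $X\in\hol(M)$ the chain rule now gives
\begin{equation}\label{e:theta}
\theta_\lambda(X,Y):=J_\lambda^{-1}\big(dH_\lambda\cdot X+Y\circ H_\lambda\big)=dH\cdot X+Y\circ H+\sum_j\gamma_jy_j,
\end{equation}
where $\gamma_j=g_j(H,\lambda t)+\lambda\sum_ig_{ij}(H,\lambda t)\,Xt_i$. The $\gamma_j$ are holomorphic in $(Z,\lambda)$ near $\{0\}\times[0,1]$. Their classes modulo $\fm^k$ tend to $0$ with the $k$-jet of $t$, uniformly in $\lambda$.

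By \eqref{e:theta}, the vectors $x_i^\lambda=\theta_\lambda(X_i,0)$, $y_j^\lambda=\theta_\lambda(0,Y_j)$ and $v_l^\lambda=\theta_\lambda(\xi_l,\eta_l)$ lie in $T$. For $s_i\in\cO$, $f_j\in\cO'$ and $c_l\in\R$ we have
\begin{equation}\label{e:comb}
\theta_\lambda\Big(\sum s_iX_i+\sum c_l\xi_l,\ \sum f_jY_j+\sum c_l\eta_l\Big)=\sum s_ix_i^\lambda+\sum(f_j\circ H_\lambda)y_j^\lambda+\sum c_lv_l^\lambda .
\end{equation}
Modulo $\fm^kT$ this is a linear map between finite dimensional spaces, and it is onto $T/\fm^kT$ when $t=0$. So it is onto for all $\lambda\in[0,1]$ if the $k$-jet of $t$ is small, as we now assume.

\emph{Step 2: the expressions \eqref{e:comb} fill $T$.} Fix $\lambda=\lambda_0$, and let $\cO'$ act on $E=T/\sum\cO x_i^{\lambda}$ through $H_\lambda$. By Step 1, $E/(\fm'E+\fm^kE)$ is spanned over $\C$ by the $b$ vectors $y_j^\lambda$, $v_l^\lambda$. Applying (N) to $E/\fm'E$, we get $\fm^bE\subset\fm'E$. Hence $E$ is finite over $\cO'$ by (W), and $\fm^kE\subset(\fm')^{e+1}E$.

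Let $F=E/\sum\cO'y_j^\lambda$. By Step 1 again, $F/(\fm')^{e+1}F$ is spanned over $\R$ by the $e$ vectors $v_l^\lambda$. Now (N) gives $(\fm')^eF=0$. Thus the $v_l^\lambda$ span $F$ over $\R$.

\emph{Step 3: dependence on $\lambda$.} Put $\mu=\lambda-\lambda_0$, and let $\widetilde T\subset\C\{Z,\mu\}^{N'}$ be the submodule generated by $T$. By \eqref{e:theta} the families $x_i^\lambda$, $y_j^\lambda$, $v_l^\lambda$ belong to $\widetilde T$, and they are congruent modulo $\mu\widetilde T$ to their values at $\lambda_0$. Let $\C\{Z',\mu\}$ act through $(H_\lambda,\mu)$, and put
\[
\widetilde E=\widetilde T\Big/\sum\C\{Z,\mu\}x_i^\lambda,\qquad \widetilde F=\widetilde E\Big/\sum\C\{Z',\mu\}y_j^\lambda .
\]
Then $\widetilde E/\mu\widetilde E$ is a quotient of $E$, and $\widetilde F/\mu\widetilde F$ is a quotient of $F$. By Step 2 and (W), $\widetilde E$ and hence $\widetilde F$ are finite over $\C\{Z',\mu\}$. By (W) once more, $\widetilde F$ is finite over $\C\{\mu\}$, hence over $\R\{\mu\}$. Nakayama's lemma shows that the $v_l^\lambda$ generate it over $\R\{\mu\}$. So every element of $\widetilde T$ has the form \eqref{e:comb} with $s_i\in\C\{Z,\mu\}$, $f_j\in\C\{Z',\mu\}$ and $c_l\in\R\{\mu\}$.

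\emph{Step 4: integration.} A vector field is invariant under its own flow, so $J_\lambda^{-1}\partial_\lambda H_\lambda=\sum t_jy_j\in T$. Step 3 provides analytic families $X^\lambda\in\hol(M)$ and $Y^\lambda\in\hol(M')$, for real $\lambda$ near $\lambda_0$, with
\[
\partial_\lambda H_\lambda=dH_\lambda\cdot X^\lambda+Y^\lambda\circ H_\lambda .
\]
Let $\sigma_\lambda\in\Aut_0(M)$ and $\sigma'_\lambda\in\Aut_0(M')$ be the flows of the time dependent fields $-X^\lambda$ and $Y^\lambda$, equal to the identity at $\lambda_0$. Both $H_\lambda\circ\sigma_\lambda$ and $\sigma'_\lambda\circ H_{\lambda_0}$ solve $\partial_\lambda K=Y^\lambda\circ K$ with the same initial value. They therefore coincide, and $H_\lambda\in G\cdot H_{\lambda_0}$.
\end{proof}

\section{From the linear problem to local rigidity}\label{s:criterion}

We isolate the property of $\cL$ which takes the place of a jet parametrization.

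\begin{definition}\label{d:comp}
The map $H$ has the \emph{compactness property} if there is a real subspace $\cE\subset\cO^{N'}$, in which $\cE\cap\hol(H)$ has finite codimension, such that the following holds for every small $r$. If $V_m\in\cB_{2r}^{N'}$, $\|V_m\|_r\le1$ and $\cL V_m\to0$ uniformly on $\cM_{2r}$, then along a subsequence $V_m\in W_m+\cE$, where $W_m$ converges in $\cB_r^{N'}$.
\end{definition}

The next two propositions are proved in section~\ref{s:linear}.

\begin{prop}\label{p:comp}
If $M$ is generically minimal, then every $H\in\cH$ has the compactness property.
\end{prop}

\begin{prop}\label{p:fin}
If $M$ is generically minimal and $H\in\cH$, then $\fd(M')\circ H$ has finite codimension in $\hol(M')\circ H$. In particular, taking $H=\id_M$, the space $\fd(M)$ has finite codimension in $\hol(M)$.
\end{prop}

The compactness property implies that $\cH$ meets a complement of $\hol(H)$ only at $H$.

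\begin{lemma}\label{l:slice}
Let $H$ have the compactness property, and let $\Pi$ be a bounded projection of $\cO^{N'}$ onto $\hol(H)$. For every small $r$ there is $\varepsilon>0$ such that
\[
H+V\in\cH,\quad \Pi V=0,\quad \|V\|_{4r}<\varepsilon\qquad\Longrightarrow\qquad V=0 .
\]
\end{lemma}

\begin{proof}
We claim that there is a constant $C$, depending on $r$, with
\begin{equation}\label{e:est}
\|V\|_r\le C\sup_{\cM_{2r}}|\cL V|\qquad\text{for all }V\in\cB_{2r}^{N'}\text{ with }V(0)=0,\ \Pi V=0 .
\end{equation}
Otherwise there are such $V_m$ with $\|V_m\|_r=1$ and $\cL V_m\to0$ uniformly on $\cM_{2r}$. Pass to a subsequence and take $W_m$ as in Definition~\ref{d:comp}. Then
\[
V_m=(1-\Pi)W_m+(1-\Pi)(V_m-W_m).
\]
The first term converges in $\cB_r^{N'}$. The second is bounded and lies in the finite dimensional space $(1-\Pi)\cE$. So a subsequence converges to some $V$ with $\|V\|_r=1$, $V\in\hol(H)$ and $\Pi V=0$. This is a contradiction.

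Now let $H+V\in\cH$ with $\Pi V=0$ and $\|V\|_{4r}$ small. Since $\cM_{2r}$ is connected, the mapping equations of $H$ and $H+V$ hold on all of it. Taylor's formula for $\rho'$ gives $\sup_{\cM_{2r}}|\cL V|\le C'\|V\|_{2r}^2$. By \eqref{e:est} and \eqref{e:three},
\[
\|V\|_r\le CC'\,\|V\|_{2r}^2\le CC'\,\|V\|_{4r}\,\|V\|_r .
\]
Hence $V=0$ as soon as $CC'\|V\|_{4r}<1$.
\end{proof}

\begin{prop}\label{p:crit}
Suppose that $H$ is infinitesimally rigid and has the compactness property, and that $T_0$ has finite codimension in $\hol(H)$. If $H_m\to H$ in $\cH$, then $H_m\in G\cdot H$ for large $m$.
\end{prop}

\begin{proof}
The map $B(s,t)=\sum s_ix_i+\sum t_jy_j$ has image $T$ and is split by Lemma~\ref{l:div}(b). Choose finitely many $(\xi_l,\eta_l)\in\hol(M)\times\hol(M')$ such that the fields $v_l=dH\cdot\xi_l+\eta_l\circ H$ form a basis of a complement of $\im B$ in $\hol(H)$. By Lemma~\ref{l:div}(c), $\Lambda(s,t,c)=B(s,t)+\sum c_lv_l$ is split. Thus $\Pi=\Lambda\Lambda^\dagger$ is a bounded projection onto $\hol(H)$. Put
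\[
\Gamma(\widetilde H;s,t,c)=\psi\Big(\exp\big({\textstyle\sum}c_l\eta_l\big)\circ\widetilde H\circ\exp\big({\textstyle\sum}c_l\xi_l\big)\circ\phi_s,\ t\Big).
\]
This map belongs to $\cH$ if $\widetilde H$ does.

Choose $R$ such that $H_m\to H$ in $\cB_R^{N'}$, and let $r$ be sufficiently small compared with $R$. Substituting elements of small norm of the Banach algebra $\cB_{4r}$ into a convergent series is an analytic operation, also jointly with the series when it varies in $\cB_R$. Hence $\Gamma$ is a real-analytic function of $\widetilde H\in\cB_R^{N'}$, $s_i,t_j\in\cB_{4r}$ and $c$, near $(H;0)$, with values in $\cB_{4r}^{N'}$. Its derivative in $(s,t,c)$ at $(H;0)$ is $\Lambda$.

For $W$ in the Banach space $\Pi\cB_{4r}^{N'}$ consider the equation
\[
\Pi\big(\Gamma(\widetilde H;\Lambda^\dagger W)-H\big)=0 .
\]
The derivative of the left side in $W$ at $(H,0)$ is the identity. By the implicit function theorem there are, for large $m$, solutions $W_m\to0$ with $\widetilde H=H_m$. Write $\Lambda^\dagger W_m=(s^m,t^m,c^m)$. Lemma~\ref{l:slice} shows that
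\begin{equation}\label{e:normal}
\Gamma(H_m;s^m,t^m,c^m)=H
\end{equation}
for large $m$. Since $\psi(\cdot,-t)$ is the inverse of $\psi(\cdot,t)$, this says that $H_m$ is equivalent to $\psi(H,-t^m)$. As $t^m\to0$, Proposition~\ref{p:mather} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:comp}, $H$ has the compactness property. By \eqref{e:rigid} and Proposition~\ref{p:fin}, $T_0$ has finite codimension in $\hol(H)$. The first assertion follows from Proposition~\ref{p:crit} and Remark~\ref{r:open}. The second follows from Lemma~\ref{l:slice} with $\Pi=0$ and the same remark.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:lie}]
Here $\fd(M)=0$, so $\hol(M)$ is finite dimensional by Proposition~\ref{p:fin}. It generates a local action which fixes $0$. This gives a continuous homomorphism $\pi$, with discrete kernel, from the corresponding simply connected Lie group to $\Aut_0(M)$.

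Apply the proof of Proposition~\ref{p:crit} to $H=\id_M$, with $\eta_l=0$ and with the $\xi_l$ a basis of $\hol(M)$. By \eqref{e:normal}, every sequence $\sigma_m\to\id$ is eventually of the form $\exp(-\sum c^m_l\xi_l)$ with $c^m\to0$. By Remark~\ref{r:open}, translations in $\Aut_0(M)$ are homeomorphisms and $\pi$ is an open map. So the image of $\pi$ is an open subgroup which carries its Lie group topology.
\end{proof}

\section{The linearized problem}\label{s:linear}

\subsection{Reflection identity}
If $H$ is degenerate, one cannot solve the differentiated equation for $V$ as in \cite[Section 5]{DLR1}. One can always solve it for an auxiliary unknown $u=AV$. This is a linearized form of the use of reflection ideals in \cite{BMR}.

Expand $a=\sum_\beta a_\beta(Z)\chi^\beta$ in the coordinates $(Z,\chi)$ on $\cM$. Choose $\kappa$ such that the rows of the $a_\beta$ with $|\beta|\le\kappa$ generate the $\cO$-module spanned by the rows of all $a_\beta$. Let $A$ be the matrix with blocks $a_\beta$, $|\beta|\le\kappa$, stacked vertically. Then $AV=0$ if and only if $aV=0$, and by (K) we have $a=\Theta A$ for a holomorphic matrix $\Theta(Z,\chi)$.

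For $|\beta|\le\kappa$ we may replace the coefficient of $\chi^\beta$ in $\Theta$ by the projection onto the block of index $\beta$, since this does not change $\Theta A$. The square matrix $\widetilde\Theta$ with blocks $\partial_\chi^\beta\Theta/\beta!$, $|\beta|\le\kappa$, is then the identity for $\chi=0$. Put
\[
\cP u=\Theta u+(\Theta u)^*,\qquad\text{so that}\qquad\cL V=\cP(AV).
\]
Differentiating in $\chi$ we obtain, for every holomorphic $u=u(Z)$,
\begin{equation}\label{e:refl}
u=\widetilde\Theta^{-1}\Big(\frac1{\beta!}\,\partial^\beta_\chi\big(\cP u-\Theta^*u^*\big)\Big)_{|\beta|\le\kappa}.
\end{equation}
For $p=(Z,\zeta)\in\cM$ let $J^ku(p)$ denote the pair formed by the $k$-jet of $u$ at $Z$ and the $k$-jet of $\bar u$ at $\zeta$. The following lemma requires no assumption on $M$.

\begin{lemma}\label{l:step}
Let $r$ be small. For every $k$ and every compact $K\subset\cM_r$ there is $C$ such that
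\[
|J^ku(p')|\le C\Big(|J^{k+\kappa}u(p)|+\sup_{\cM_r}|\cP u|\Big)
\]
for all adjacent $p,p'\in K$ and all $u$ holomorphic on $\Delta_r$.
\end{lemma}

\begin{proof}
Differentiate \eqref{e:refl} up to $k$ times in $Z$, and estimate the derivatives of $\cP u$ by Cauchy's inequalities. For $(Z,\zeta)\in K$ this bounds the $k$-jet of $u$ at $Z$ in terms of $\sup|\cP u|$ and the $(k+\kappa)$-jet of $\bar u$ at $\zeta$. This is the assertion when $p$ and $p'$ have the same $\zeta$. The other case follows by applying $*$.
\end{proof}

\subsection{Iteration along chains}

\begin{lemma}\label{l:prop}
Let $M$ be generically minimal and let $r$ be small. Let $u_m$ be holomorphic on $\Delta_r$. Suppose that the $u_m$ are uniformly bounded near $0$ and that the $\cP u_m$ are uniformly bounded on $\cM_r$. Then the $u_m$ are uniformly bounded on compact subsets of $\Delta_r$.
\end{lemma}

\begin{proof}
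Let $\Omega\subset\cM_r$ be the open set of points near which the functions $(u_m,u_m^*)$ are uniformly bounded. It contains $0$. Both projections of $\cM$ are open, so by Cauchy's inequalities the sequence $J^ku_m(p)$ is bounded for every $k$ and every $p\in\Omega$.

Let $p\in\cM_r$ lie in the closure of $\Omega$, with $\delta(p)\ne0$. By Lemma~\ref{l:chow} there is a neighborhood $U$ of $p$ any two points of which are joined by a chain of length $2\ell$ inside a fixed compact subset of $\cM_r$. Since $U$ contains a point of $\Omega$, applying Lemma~\ref{l:step} $2\ell$ times shows that $p\in\Omega$.

The set $\cM_r\setminus\{\delta=0\}$ is connected, so it is contained in $\Omega$. Every point of $\cM_r$ has a neighborhood swept out by analytic discs whose boundaries stay in a compact subset of $\cM_r\setminus\{\delta=0\}$. By the maximum principle $\Omega=\cM_r$. The lemma follows because $\cM_r$ projects onto $\Delta_r$.
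\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:comp}]
Take $\cE=\ker A$, in which $\fd(H)$ has finite codimension. Let $V_m$ be as in Definition~\ref{d:comp}. Lemma~\ref{l:prop} applies to $u_m=AV_m$ on $\Delta_{2r}$. By Montel's theorem a subsequence of $u_m$ converges in the norm $\|\cdot\|_r$. Then $W_m=A^\dagger u_m$ converges in this norm, and $V_m-W_m\in\ker A$.
\end{proof}

\subsection{Infinitesimal automorphisms of the target}
Since nothing is assumed about $M'$, the quotient $\hol(M')/\fd(M')$ can be infinite dimensional. The finiteness in Proposition~\ref{p:fin} comes from the source.

\begin{proof}[Proof of Proposition~\ref{p:fin}]
Let $A'$, $\kappa'$ and $\cP'$ be the objects constructed above for the identity of $M'$. For $Y\in\hol(M')$ put $u_Y=A'Y$, so that $\cP'u_Y=0$. Let $j^ku_Y$ be the collection of the derivatives of $u_Y$ of order at most $k$.

We first show that for each $k$ the map $Y\mapsto(j^ku_Y)\circ H$ has finite rank. Restrict it to a finite dimensional subspace. The elements of this subspace are defined on a common neighborhood of $0$. Choose $p\in\cM$ very close to $0$ with $\delta(p)\neq0$, and let $p'$ be its image under $(H,\overline H)\colon\cM\to\cM'$. This map takes chains to chains. So if $J^{k+\ell\kappa'}u_Y(p')=0$, then Lemmas~\ref{l:chow} and~\ref{l:step} show that $(j^ku_Y)\circ H$ vanishes on an open set, hence identically. The rank on our subspace is thus at most the dimension of a jet space which does not depend on the subspace.

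It remains to find $k$ such that $(j^ku_Y)\circ H=0$ implies $Y\circ H\in\fd(M')\circ H$. Let $I=\{f\in\cO':f\circ H=0\}$. If $I=0$ we take $k=0$. Otherwise, the Artin--Rees lemma gives an integer $e$ such that an element of $\im A'$ with components in $I^e$ belongs to $I\cdot\im A'$.

Let $g$ be a tuple of generators of $I$. By the {\L}ojasiewicz inequality, ${\rm dist}(\cdot,\{g=0\})^\mu\le C|g|$ near $0$ for some integer $\mu$. Put $k=\mu(N'+e-1)$. If the derivatives of $f$ of order at most $k$ lie in $I$, Taylor's formula gives $|f|\le C|g|^{N'+e-1}$ near $0$. By the Brian\c con--Skoda theorem \cite{BS} this inequality implies $f\in I^e$.

So if $(j^ku_Y)\circ H=0$, then $A'Y=A'\widehat Y$ for some $\widehat Y$ with components in $I$. Hence $Y-\widehat Y\in\fd(M')$ and $Y\circ H=(Y-\widehat Y)\circ H$.
\end{proof}

\section{The Levi-flat case}\label{s:flat}

In this section $M=\{{\rm Im}\,w=0\}\subset\C^n_z\times\C_w$. Then $\cM=\{\tau=w\}$, the operators $\cL$ and $\cP$ are $\R\{w\}$-linear, and
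\[
\fd(M)=\sum_j\fm\,\partial_{z_j},\qquad\hol(M)=\fd(M)\oplus\R\{w\}\,w\partial_w .
\]
Real and imaginary parts of elements of $\C\{w\}$ are taken coefficientwise.

\subsection{The compactness property}
Let $A$ be the matrix associated with $H$ in section~\ref{s:linear}, with values in $\cO^p$. Call a $\C\{w\}$-linear map $\varphi\colon\cO^p\to\C\{w\}$ \emph{admissible} if it vanishes on $\im A$ and is bounded whenever the weight $\nu_N$ of $w$ is large enough compared with the other weights.

\begin{lemma}\label{l:adm}
If all admissible maps vanish on $u\in\cO^p$, then $w^ju\in\im A$ for some $j$.
\end{lemma}

\begin{proof}
Let $F=\cO^p/\im A$, and suppose that the annihilator of the class of $u$ contains no power of $w$. Its zero set then contains an irreducible curve germ not contained in $\{w=0\}$. Let $\fp$ be the ideal of this curve. We have $u\ne0$ in the localization $F_\fp$, so by Krull's theorem $u\notin\fp^kF_\fp$ for some $k$. Since $w\notin\fp$, no power of $w$ annihilates $u$ in $F/\fp^kF$.

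The ideal $\fp^k+(w)$ contains some $\fm^e$. So $\fp^k$ contains elements $z_j^e-wg_j$, $1\le j\le n$. If $\nu_N>e\nu_j$ for all $j\le n$, their terms of least weight are the $z_j^e$. Dividing by them as in Lemma~\ref{l:div}(a), we see that $F/\fp^kF$ is finite over $\C\{w\}$, and that every $\C\{w\}$-linear map $F/\fp^kF\to\C\{w\}$ induces an admissible map. As $u$ is not a torsion element, one of these maps does not vanish on $u$.
\end{proof}

\begin{prop}\label{p:compflat}
For any $M'$, every $H\in\cH$ has the compactness property for a suitable choice of the weights.
\end{prop}

\begin{proof}
Setting $\chi=0$ in \eqref{e:refl} gives
\begin{equation}\label{e:flat}
u=S\lambda+(\cP u)^\sharp,\qquad f^\sharp:=\Big(\frac1{\beta!}\,\partial_\chi^\beta f\big|_{\chi=0}\Big)_{|\beta|\le\kappa}.
\end{equation}
Here $S$ is a fixed matrix over $\cO$, and $\lambda\in\R\{w\}^b$ lists the real and imaginary parts of the functions $\partial_\chi^\beta\bar u(0,w)$, $|\beta|\le\kappa$. Let
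\[
\mathcal K=\{\lambda\in\R\{w\}^b:\ S\lambda\in\im A,\ \cP(S\lambda)=0\}.
\]
Consider the real and imaginary parts of the $\varphi(S\lambda)$, with $\varphi$ admissible, and of the Taylor coefficients in $(z,\chi)$ of the components of $\cP(S\lambda)$. These are $\R\{w\}$-linear forms in $\lambda$ which vanish on $\mathcal K$. Finitely many of them generate all the others, and we take these as the rows of a matrix $K$. We fix $\nu_N$ so large that the admissible maps involved in $K$ are bounded. The Smith normal form shows that $K$ is split.

By Lemma~\ref{l:adm}, $\ker K/\mathcal K$ is a finitely generated torsion module over $\R\{w\}$, so it has finite dimension. Put $\cE=\ker A+A^\dagger S(\ker K)$. For $\lambda\in\mathcal K$ we have $\cL(A^\dagger S\lambda)=\cP(S\lambda)=0$. Hence $\cE\cap\hol(H)$ has finite codimension in $\cE$.

Suppose that $f_m=\cL V_m\to0$ uniformly on the polydisc $\cM_{2r}$. Then $f_m^\sharp\to0$ uniformly on $\Delta_{2r}$. Write $AV_m=S\lambda_m+f_m^\sharp$ as in \eqref{e:flat}. Since
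\[
\varphi(S\lambda_m)=-\varphi(f_m^\sharp),\qquad\cP(S\lambda_m)=f_m-\cP f_m^\sharp,
\]
we have $\|K\lambda_m\|_r\to0$. Thus $\lambda'_m=\lambda_m-K^\dagger K\lambda_m$ lies in $\ker K$, and $\|AV_m-S\lambda_m'\|_r\to0$. The sequence $W_m=A^\dagger(AV_m-S\lambda'_m)$ tends to $0$ in $\cB_r^{N'}$, and $V_m-W_m\in\cE$.
\end{proof}

\subsection{Vector fields in one variable}
Let $\fw=\C\{w\}\,w\partial_w$ and $\fw_\R=\R\{w\}\,w\partial_w$. For a germ of biholomorphism $\iota$ of $(\C,0)$, let $\fw^\iota\subset\fw$ be the space of $\iota$-invariant fields. The case $g=2$ of the next lemma is a linear form of the existence of functional moduli for pairs of involutions \cite{Vo}.

\begin{lemma}\label{l:invol}
If $\iota$ has finite order $g\ge2$, then $\fw^\iota+\fw_\R$ has infinite codimension in $\fw$.
\end{lemma}

\begin{proof}
The germ $\iota$ is conjugate to a rotation. The $k$-jets of $\fw$ have real dimension $2k$, and those of $\fw^\iota+\fw_\R$ have dimension at most $2(k/g+1)+k$. This settles the case $g\ge3$.

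Let $g=2$, and suppose that the codimension is finite. Let $\bar\iota$ be the series with conjugate coefficients. For $X\in\fw^\iota+\fw_\R$ we have $X-\overline X\in\fw^\iota+\fw^{\bar\iota}$. So the complex space $\fw^\iota+\fw^{\bar\iota}$ has finite codimension in $\fw$. In particular $\iota\ne\bar\iota$, and $f=\bar\iota\circ\iota$ is tangent to the identity but different from it.

By the Leau--Fatou description of parabolic germs, any small disc about $0$ contains a domain $U$, with $0\in\partial U$, on which all iterates $f^j$, $j\in\mathbb Z$, are defined, stay in the disc, and tend to $0$ uniformly as $|j|\to\infty$. (In a coordinate $\xi=cw^{-k}$ in which $f(\xi)=\xi+1+o(1)$, take $U=\{{\rm Im}\,\xi>|{\rm Re}\,\xi|+C\}$.) Choose $a_1,a_2,\ldots\in U$ such that $f^j(a_k)\neq\iota(a_l)$ for all $j,k,l$, and $f^j(a_k)\ne a_l$ unless $j=0$ and $k=l$. Only countably many points are excluded at each step.

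Some nontrivial finite sum $X=\sum c_k\frac{w}{w-a_k}\partial_w$ can be written as $X_1+X_2$ with $X_1\in\fw^\iota$ and $X_2\in\fw^{\bar\iota}$. Then $X-\iota^*X=X_2-f^*X_2$, and therefore
\[
\sum_{|j|\le m}(f^j)^*(X-\iota^*X)=(f^{-m})^*X_2-(f^{m+1})^*X_2
\]
near $0$. For large $m$ the right side is holomorphic on $U$, and the identity extends to $U$. But the left side has a pole at every $a_k$ with $c_k\ne0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:hyp}}
By Theorem~\ref{t:main} we may assume that $M$ is Levi-flat, so that $M=\{{\rm Im}\,w=0\}$ in normal coordinates. The assertion about $\hol(H)=0$ follows from Proposition~\ref{p:compflat}, Lemma~\ref{l:slice} and Remark~\ref{r:open}. Let $H$ be infinitesimally rigid.

Suppose first that $M'=\{{\rm Im}\,w'=0\}$ is Levi-flat too. Then $\cH$ is the vector space of all maps $(F(z,w),g(w))$ vanishing at $0$ with $g\in\R\{w\}$, and $\hol(H)=\cH$. Write $H=(F,g)$ and compare linear terms in \eqref{e:rigid}. We find that $g'(0)\ne0$, and that every matrix of the size of $F_z(0)$ has the form $F_z(0)P+P'F_z(0)$. Such matrices map the kernel of $F_z(0)$ into its image, so $F_z(0)$ has maximal rank. The maps with these two properties form an open set. It is a single orbit, by the inverse function theorem with $w$ as a parameter.

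From now on $M'$ is generically minimal. By Proposition~\ref{p:fin}, $\fd(M')$ has finite codimension in $\hol(M')$. So \eqref{e:rigid} gives
\begin{equation}\label{e:codim}
\dim\ \hol(H)\big/\big(T_0+\R\{w\}\,wH_w\big)<\infty .
\end{equation}
We choose the weights as in Proposition~\ref{p:compflat} and distinguish two cases.

\emph{Case 1: $AH_w\ne0$.} Since $T\subset\ker A$, we have $T\cap\R\{w\}wH_w=0$. Hence $\dim T/T_0<\infty$ by \eqref{e:codim}, and Proposition~\ref{p:mather} applies.

Let $\varphi(V)\in\R\{w\}$ be the real or imaginary part of a Taylor coefficient in $z$ of a component of $AV$, chosen so that $\varphi(wH_w)\ne0$. Write $\varphi(wH_w)=w^j\varepsilon(w)$ with $\varepsilon(0)\neq0$, and let $h(V)$ be the quotient in the division of $\varphi(V)/\varepsilon$ by $w^j$. The map $V\mapsto h(V)$ is bounded, vanishes on $T$, and takes $f\,wH_w$ to $f$ for $f\in\R\{w\}$. With $B$ as in the proof of Proposition~\ref{p:crit}, the map
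\[
B_1(s,t,f)=B(s,t)+f\,wH_w,\qquad f\in\R\{w\},
\]
is therefore split, with $B_1^\dagger V=\big(B^\dagger(V-h(V)wH_w),\,h(V)\big)$. Its image has finite codimension in $\hol(H)$.

In the proof of Proposition~\ref{p:crit}, replace $B$ by $B_1$, and replace $\phi_s$ by its composition with the automorphism $(z,w)\mapsto(z,w+wf(w))$ of $M$. The derivative of $\Gamma$ in the new parameter $f$ is $f\,wH_w$, so the proof applies without further change.

\emph{Case 2: $AH_w=0$.} We show that $T_0$ has finite codimension in $\hol(H)$, so that Proposition~\ref{p:crit} applies as it stands. We have $dH\cdot\fw\subset\fd(H)$. Put
\[
\fl=\{X\in\fw:dH\cdot X\in dH\cdot\fd(M)+\hol(M')\circ H\},\qquad\fl_0=\{X\in\fw:dH\cdot X\in T_0\}.
\]
By \eqref{e:codim} it suffices to prove that $\fl_0$ has finite codimension in $\fw$.

By \eqref{e:rigid} we have $\fl+\fw_\R=\fw$. The complex subspace $\fl_0$ has finite codimension in $\fl$, so $\fl_0+\fw_\R$ has finite codimension in $\fw$. A field $X$ lies in $\fl$ (respectively $\fl_0$) exactly when some element of $X+\fd(M)$ is $H$-related to an element of $\hol(M')$ (respectively $\fd(M')$). Brackets of related fields are related, and $\fd(M)$ is an ideal of $\fw+\fd(M)$. Hence $[\fl,\fl_0]\subset\fl_0$.

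Next we show that $\fl_0$ is closed in $\fw$ for the $w$-adic topology. Let $\cO'$ act on $E=\fd(H)/(dH\cdot\fd(M))$ through $H$. The image of $T_0$ in $E/\fm'E$ is spanned over $\C$ by the $y_j$. So by \eqref{e:codim}, $E/\fm'E$ is a finite $\R\{w\}$-module of rank at most one. It is also a $\C\{w\}$-module, so the rank is even and hence zero. Thus $E/\fm'E$ has finite dimension, $\fm^bE\subset\fm'E$ for some $b$, and $E$ is finite over $\cO'$ by (W). Now $\fl_0$ is the kernel of the map from $\fw$ to the finite $\cO'$-module $F=\fd(H)/T_0$ induced by $dH$. This map takes $w^{bk}\fw$ into $(\fm')^kF$. Since $\bigcap_k(\fm')^kF=0$, its kernel is closed.

As $iw\partial_w\in\fl+\fw_\R$, there is $X\in\fl$ with nonzero linear part. In a suitable holomorphic coordinate $\omega$ we have $X=\alpha\,\omega\partial_\omega$ with $\alpha\ne0$. The fields $e_j=\omega^{j+1}\partial_\omega$, $j\ge0$, are eigenvectors of $\ad X$ with the distinct eigenvalues $j\alpha$. Being closed, complex and invariant under $\ad X$, the space $\fl_0$ consists of all convergent series $\sum_{j\in J}c_je_j$ for some set $J$. This set is infinite, because $\fl_0+\fw_\R$ has finite codimension. It is closed under sums of distinct elements, because $[e_j,e_k]=(k-j)e_{j+k}$.

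Let $g=\gcd J$. Then $\fl_0\subset\fw^\iota$ for $\iota(\omega)=e^{2\pi i/g}\omega$, and Lemma~\ref{l:invol} forces $g=1$. Choose finitely many elements of $J$ with greatest common divisor $1$, and add them repeatedly to a larger element of $J$. This shows that $J$ contains all large integers, which is what we had to prove. \qed

\begin{remark}
Cases 1 and 2 apply to a generically minimal $M'$ of any codimension. We do not know whether \eqref{e:rigid} implies local rigidity when $M$ is a Levi-flat hypersurface and $M'$ is nowhere minimal and of codimension at least two.
\end{remark}

\section{Examples}\label{s:examples}

\begin{example}
Let $M'=\{{\rm Im}\,w'=|z_1'|^2+|z_2'|^2\}$, $M_0=\{{\rm Im}\,w=|z|^2+|z|^4\}$ and $H_0=(z,z^2,w)$. The computation in \cite[Example 1]{DLR1} shows that $\hol(H_0)=\hol(M')\circ H_0$ has dimension $10$. By the upper semicontinuity proved in \cite[Section 5]{DLR1} and the homogeneity of $M'$, every local solution of the linearized equation at a point of $M_0$ near $0$ has the form $Y\circ H_0$. Here $Y$ belongs to the $15$-dimensional algebra of polynomial infinitesimal automorphisms of $M'$.

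Pulling back by $(z,w)\mapsto(zw,w)$ we obtain
\[
M=\{{\rm Im}\,w=|zw|^2+|zw|^4\},\qquad H(z,w)=(zw,z^2w^2,w).
\]
Any $V\in\hol(H)$ agrees with some $Y\circ H$ near a point of $M$ where $w\ne0$. It then does so everywhere, and $Y(0)=0$. So $H$ is infinitesimally rigid, and it is locally rigid by Theorem~\ref{t:hyp}. The hypersurface $M$ is not minimal at $0$, and $H$ is neither an immersion nor finitely nondegenerate there.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
To a real-analytic vector field $\Xi$ on $(\R^d,0)$ we associate the generic submanifold $M_\Xi\subset\C_z\times\C^d_w$ given in normal coordinates by
\begin{equation}\label{e:MX}
w=\exp(2iz\chi\,\Xi)(\tau).
\end{equation}
Our $M$ corresponds to $\Xi=x\partial_y$ on $\R^2$. We let $M'$ correspond to the field $\Xi'=x\partial_y+(v-g(x,y,u))\partial_v$ on $\R^4_{x,y,u,v}$, where
\[
g(x,y,u)=u\sum_{j\ge1}y^{n_j}\prod_{l\le j}(u-\epsilon_lx)^2 .
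\]
The numbers $0<\epsilon_j<1/j$ and the integers $n_1<n_2<\cdots$ will be chosen below. The series converges for $|x|,|u|<1/2$ and $|y|<1$.

Suppose that $u,v\in\R\{x,y\}$ vanish at $0$ and satisfy
\begin{equation}\label{e:ode}
u_y=0,\qquad(1-x\partial_y)\,v=g(x,y,u).
\end{equation}
Then $(x,y)\mapsto(x,y,u,v)$ intertwines the flows of $\Xi$ and $\Xi'$, so $F=(z,x,y,u,v)$ belongs to $\cH$. Let $H$ be the map given by $u=v=0$.

For $u=\epsilon_mx$ the terms of $g$ with $j\ge m$ vanish. So \eqref{e:ode} has the polynomial solution
\[
u_m=\epsilon_mx,\qquad v_m=\sum_{k\ge0}(x\partial_y)^kg(x,y,\epsilon_mx),
\]
and we let $H_m$ be the corresponding map. Once $\epsilon_j$ and $n_j$ are fixed for $j<m$, the function $v_m$ is a polynomial in $(x,y,\epsilon_m)$ divisible by $\epsilon_m$. We choose $\epsilon_m$ so small that the moduli of the coefficients of $v_m$ add up to less than $1/m$. We then choose $n_m$ so large that
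\begin{equation}\label{e:large}
(\epsilon_1\cdots\epsilon_m)^2\,n_m!\ \ge\ m^{2m+n_m}.
\end{equation}
By construction $H_m\to H$.

We now compute the infinitesimal deformations of a map $F$ as above. The equations of $M$ are among those of $M'$, so the first three components of any $V\in\hol(F)$ form an element $X$ of $\hol(M)$. Subtracting $dF\cdot X$, we see that $\hol(F)$ is the direct sum of $dF\cdot\hol(M)$ and the space of \emph{vertical} deformations $(0,0,0,\dot u,\dot v)$.

Linearize the equation \eqref{e:MX} of $M'$ at $F$ in a vertical direction. Setting $\chi=0$ shows that $\dot u$ and $\dot v$ do not depend on $z$ and have real coefficients. The linearized equation then says that $(\dot u,\dot v)$ is transported by the linearized flow of $\Xi'$. This is equivalent to
\begin{equation}\label{e:var}
\dot u=\dot u(x),\qquad(1-x\partial_y)\,\dot v=g_u(x,y,u)\,\dot u .
\end{equation}

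The operator $x\partial_y$ is nilpotent on each space of homogeneous polynomials, so \eqref{e:var} determines the formal series $\dot v$ from $\dot u$. For $F=H$ we have $g_u(x,y,0)=\sum_j(\epsilon_1\cdots\epsilon_j)^2x^{2j}y^{n_j}$, and therefore
\[
\dot v(x,0)=\dot u(x)\sum_{j\ge1}(\epsilon_1\cdots\epsilon_j)^2\,n_j!\;x^{2j+n_j}.
\]
The last series diverges by \eqref{e:large}. Hence $\dot u=\dot v=0$, and $\hol(H)=dH\cdot\hol(M)$. In particular $H$ is infinitesimally rigid.

For $F=H_m$ the function $g_u(x,y,\epsilon_mx)$ is a polynomial, because the terms of $g$ with $j\ge m$ vanish to second order along $u=\epsilon_mx$. So \eqref{e:var} has a polynomial solution with $\dot u=x$, and $\hol(H_m)\ne dH_m\cdot\hol(M)$. The equality $\hol(F)=dF\cdot\hol(M)$ is invariant under $G$. Thus no $H_m$ lies in the orbit of $H$, and $H$ is not locally rigid.
\end{proof}

\begin{remark}
Finite nondegeneracy does not repair this failure. Replace $z\chi$ by $(z\chi)^2$ in \eqref{e:MX}. Add to both manifolds a variable $\omega$ with the equation ${\rm Im}\,\omega=|z|^2$, and extend the maps by the identity in $\omega$. Then $H$ becomes $1$-nondegenerate. The terms of first order in $z\chi$ in the linearized equation show that vertical deformations do not depend on $\omega$, and the rest of the proof is unchanged.
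\end{remark}

\end{document}
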